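\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}

\title[A short proof of the quantitative Carleson conjecture]{A short proof of the quantitative Carleson conjecture for Ahlfors regular domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Casey, Tolsa and Villa which characterises the Ahlfors-David regular domains in $\R^{n+1}$ whose Carleson coefficients satisfy the strong geometric lemma. It rests on an identity for the heat flow and an explicit test function. It needs no harmonic measure, no corona decomposition and no estimates for $\beta$-numbers.
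\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this article is to give an elementary proof of the quantitative form of Carleson's $\ve^2$ conjecture obtained by Casey, Tolsa and Villa \cite{CTV25}.

A Jordan curve divides the plane into two domains. For a point $x$ on the curve, Carleson's coefficient $\ve(x,r)$ measures how far the longest arcs of $\partial B(x,r)$ in these domains are from being half circles. The integral $\int_0^1\ve(x,r)^2\,\frac{dr}r$ is finite at $\HH^1$-almost every tangent point \cite{BCGJ89}. The converse, conjectured by Carleson, was proved by Jaye, Tolsa and Villa \cite{JTV21}. Fleschler, Tolsa and Villa \cite{FTVa,FTVb} then treated $\R^{n+1}$, using two coefficients $a$ and $\ve_n$ whose definitions we recall below.

For Ahlfors-David $n$-regular ($n$-ADR) boundaries there is a scale invariant statement, modelled on the strong geometric lemma of David and Semmes \cite{DS91}. The terminology is explained in Section \ref{s:prelim}.

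\begin{theorem}[\cite{CTV25}]\label{t:main1}
An open set $\Omega\subset\R^{n+1}$ with $n$-ADR boundary satisfies the two-sided corkscrew condition if and only if, for some $C$ and all balls $B$ centered on $\partial\Omega$,
\[
\int_{B\cap\partial\Omega}\int_0^{r(B)}a(x,r)\,\frac{dr}r\,d\HH^n(x)\le C\,r(B)^n.
\]
Here $a$ is associated with $\Omega_1=\Omega$ and $\Omega_2=\R^{n+1}\setminus\overline\Omega$.
\end{theorem}

\subsection{Definition of $a$: the spectral coefficient}
The first Dirichlet eigenvalue $\lambda_V$ and the characteristic constant $\alpha_V\ge0$ of an open set $V\subset\bS^n$ are given by
\[
\lambda_V=\inf_{0\ne f\in W^{1,2}_0(V)}\frac{\int|\nabla f|^2\,d\HH^n}{\int f^2\,d\HH^n}=\alpha_V(\alpha_V+n-1),
\]
with $\alpha_\varnothing=\infty$. For disjoint open sets $\Omega_1,\Omega_2\subset\R^{n+1}$, let $\alpha_i(x,r)$ be the characteristic constant of $V_i(x,r)=\{\omega\in\bS^n:x+r\omega\in\Omega_i\}$, and put
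\[
a(x,r)=\min\{1,\ \alpha_1(x,r)+\alpha_2(x,r)-2\}.
\]
The Friedland-Hayman inequality \cite{FH76} says that $a\ge0$.

\subsection{Definition of $\ve_n$: the geometric coefficient}
For $e\in\bS^n$ let $\bS_e=\{\omega\in\bS^n:e\cdot\omega>0\}$. Put
\[
\ve_n(x,r)=\inf_{e\in\bS^n}\HH^n\big((\bS_e\setminus V_1(x,r))\cup(\bS_{-e}\setminus V_2(x,r))\big).
\]
We can now state the main result of \cite{CTV25} in full. This is the theorem we prove.

\begin{theorem}[\cite{CTV25}]\label{t:main2}
Let $\Omega_1,\Omega_2\subset\R^{n+1}$ be open and disjoint, and let $\mu$ be an $n$-ADR measure with $\spt\mu=\partial\Omega_1\cup\partial\Omega_2$. The following conditions are equivalent.
\begin{enumerate}
\item $\Omega_1$ and $\Omega_2$ are complementary two-sided corkscrew open sets (and so $\mu$ is uniformly $n$-rectifiable).
\item For some $C_1$ and all balls $B$ centered on $\spt\mu$,
\[
\int_B\int_0^{r(B)}\ve_n(x,r)^2\,\frac{dr}r\,d\mu(x)\le C_1\,r(B)^n.
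\]
\item For some $C_1$ and all balls $B$ centered on $\spt\mu$,
\[
\int_B\int_0^{r(B)}a(x,r)\,\frac{dr}r\,d\mu(x)\le C_1\,r(B)^n.
\]
\end{enumerate}
\end{theorem}

Theorem \ref{t:main1} follows by taking $\mu=\HH^n|_{\partial\Omega}$, since the boundary of $\R^{n+1}\setminus\overline\Omega$ lies in $\partial\Omega$.

The only earlier proof that we know of is the original one; the recent papers \cite{CET26,TW26}, on power decay of the coefficients, quote the theorem from \cite{CTV25}. Its hardest part is $(1)\implies(3)$. There, chord-arc domains are handled with the Alt-Caffarelli-Friedman formula, boundary estimates for Green functions and the $A_\infty$ property of harmonic measure. The general case is reduced to this one by a corona decomposition into Lipschitz subdomains, which relies on uniform rectifiability. The implication $(1)\implies(2)$ has a separate proof from the $\beta$-number estimates of \cite{DS91}. Finally, $(3)\implies(2)$ comes from the inequality $\ve_n^2\lesssim a$ of \cite{FTVb}, which depends on the sharp quantitative Faber-Krahn inequalities of \cite{AKN23}.

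We use none of these tools. Beyond textbook real analysis, our proof of the equivalence quotes only the classical bound of Friedland and Hayman (Theorem \ref{t:FH}), and only for $(3)\implies(1)$. The parenthetical consequence in (1) is, as in \cite{CTV25}, a theorem of David and Jerison \cite{DJ90} and Semmes \cite{Se90}. It plays no role in our arguments.

\subsection{Structure of the article and description of the proofs}
Section \ref{s:prelim} fixes the notation. In Section \ref{s:converse} we prove $(2)\implies(1)$ and $(3)\implies(1)$ together. The corkscrew balls are found by the volume argument of \cite[Section 3]{CTV25}. For complementarity, Fubini's theorem replaces the theory of sets of finite perimeter.

The remaining sections prove $(1)\implies(2)$ and $(1)\implies(3)$, again together. In Section \ref{s:heat} we obtain a square function estimate for the distance in measure from $\Omega_1$ to half-spaces. The square of this distance is bounded by an exact derivative along the heat flow, so one integration by parts suffices. The ingredients come from Gaussian isoperimetry. They are the semigroup computation of Bakry and Ledoux \cite{BL96}, and the comparison of the barycentre of a set with that of a half-space, used by Eldan \cite{El15} and by Barchiesi, Brancolini and Julin \cite{BBJ17}.

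In Section \ref{s:sphere} we take a function on the sphere which is positive only in $V_1$ and negative only in $V_2$. We show that its squared $W^{1,2}$ distance to a coordinate function bounds both $a$ and $\ve_n^2$. For $a$, the reason is that the first order errors in the two Rayleigh quotients cancel.

In Section \ref{s:main} we write down one function that serves for all spheres, and we integrate. The function is a mollification of $\one_{\Omega_1}$, composed with the inverse of the profile that a half-space would give. With the Gaussian kernel, this way of turning half-spaces into affine functions appears in \cite{CK01,MN15}. Mollifying at the scale of the distance to the boundary is a standard way to regularise distances (see \cite{Li85}), and Carleson estimates for a different regularised distance are proved on uniformly rectifiable sets in \cite{DEM21}.

\section{Preliminaries}\label{s:prelim}

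\subsection{Basic notation}
Throughout, $n\ge1$. Balls are open, $r(B)$ is the radius of $B$, and $S(x,r)=\partial B(x,r)$. We write $|A|$ for Lebesgue measure and $A\sd A'$ for symmetric difference. In the setting of Theorem \ref{t:main2} we put
\[
E=\spt\mu=\partial\Omega_1\cup\partial\Omega_2,\qquad \delta(y)=\dist(y,E).
\]
If $y\in\Omega_i$, then $\delta(y)>0$ and $B(y,\delta(y))\subset\Omega_i$. The constants implicit in $\lesssim$ and $O(\cdot)$ depend only on $n$, on the ADR constant, and on the constant in whichever of (1), (2), (3) is being assumed.

\subsection{Ahlfors-David regularity}
The measure $\mu$ is \emph{$n$-ADR} if $\diam E\in(0,\infty]$ and $C_0^{-1}r^n\le\mu(B(x,r))\le C_0r^n$ for $x\in E$ and $0<r<\diam E$. A closed set is $n$-ADR if the restriction of $\HH^n$ to it satisfies these bounds at all its points. For all $z\in\R^{n+1}$ and $s,t,R>0$ we then have
\begin{gather}
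\mu(B(z,s))\lesssim s^n,\qquad \int_{|x-z|>s}\frac{d\mu(x)}{|x-z|^{n+1}}\lesssim\frac1s,\label{e:growth}\\
|\{y\in B(z,R):\delta(y)\le t\}|\lesssim tR^n.\label{e:nbhd}
\end{gather}
The second bound in \eqref{e:growth} follows from the first by summing over dyadic annuli. The bound \eqref{e:nbhd} is trivial if $t\ge\min(R,\diam E)$. Otherwise, a maximal $t$-separated subset of $E\cap B(z,2R)$ has $\lesssim(R/t)^n$ points, and the balls of radius $2t$ around them cover the set in question. In particular $|E|=0$. Summing \eqref{e:nbhd} over dyadic values of $\delta$ gives
\begin{equation}\label{e:delta}
\int_{B(z,R)}\min\Big(1,\frac{t^2}{\delta(y)^2}\Big)\,dy\lesssim tR^n,
\qquad
\int_{B(z,s)}\frac{dy}{(s\,\delta(y))^{1/2}}\lesssim s^n.
\end{equation}

If $d=\diam E<\infty$, it is enough to check (2) and (3) when $r(B)<d$. Indeed, $E$ is covered by boundedly many balls of radius $d/2$ centered on $E$. Since $a$ and $\ve_n$ are bounded, for $r(B)\ge d$ the radii $r>d/2$ contribute $\lesssim d^n\log(2r(B)/d)\lesssim r(B)^n$.

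\subsection{Corkscrew domains}
An open set $\Omega$ is a \emph{two-sided corkscrew open set} if there is $c>0$ such that, for all $x\in\partial\Omega$ and $0<r<\diam\partial\Omega$, both $B(x,r)\cap\Omega$ and $B(x,r)\setminus\overline\Omega$ contain a ball of radius $cr$. Condition (1) means that $\Omega_1$ is such a set and that $\Omega_2=\R^{n+1}\setminus\overline{\Omega_1}$. In this case $E=\partial\Omega_1=\partial\Omega_2$, and the roles of the two sets are symmetric. The theorem of \cite{DJ90,Se90} mentioned above states that the boundary of a two-sided corkscrew open set, if $n$-ADR, is uniformly $n$-rectifiable.

\subsection{The Friedland-Hayman bound}
We use the result of Friedland and Hayman in its explicit form, as in \cite[Section 5]{ACF84}.

\begin{theorem}[\cite{FH76}]\label{t:FH}
Let $V\subset\bS^n$ be open and let $\sigma=\HH^n(V)/\HH^n(\bS^n)$. Then
\[
\alpha_V\ge
\begin{cases}
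\frac12\log\frac1{4\sigma}+\frac32&\text{if }0<\sigma\le\frac14,\\[2pt]
2(1-\sigma)&\text{if }\frac14\le\sigma<1.
\end{cases}
\]
\end{theorem}

For $n=1$ this follows from $\alpha_V\ge1/(2\sigma)$. Since $\log(1/t)\ge1-t$ and $\log25>3$, we obtain
\begin{equation}\label{e:FH}
\alpha_V\ge2(1-\sigma)\ \text{ for all }V,\qquad \alpha_V>3\ \text{ if }\sigma<\tfrac1{100}.
\end{equation}

\section{From Carleson estimates to corkscrews}\label{s:converse}

Here we prove the two implications that lead to (1).

\begin{proposition}\label{p:converse}
In Theorem \ref{t:main2}, each of \textup{(2)} and \textup{(3)} implies \textup{(1)}.
\end{proposition}

\begin{proof}
Let $\sigma_i=\sigma_i(x,r)=\HH^n(V_i(x,r))/\HH^n(\bS^n)$, and define
\[
m(x,r)=\begin{cases}1&\text{if }\min(\sigma_1,\sigma_2)<\frac1{100},\\ 1-\sigma_1-\sigma_2&\text{otherwise.}\end{cases}
\]
Since $\sigma_i\ge\frac12-\ve_n/\HH^n(\bS^n)$, we have $m\lesssim\ve_n$. By \eqref{e:FH}, we have $m^2\le m\le a$. So either hypothesis gives, for all balls $B$ centered on $E$,
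\begin{equation}\label{e:m}
\int_B\int_0^{r(B)}m(x,r)^2\,\frac{dr}r\,d\mu(x)\lesssim r(B)^n.
\end{equation}

\emph{Corkscrews.} Let $x_0\in E$ and $0<R<\diam E$. By \eqref{e:m}, some $x\in E\cap B(x_0,R/3)$ satisfies $\int_0^{R/3}m(x,r)^2\,\frac{dr}r\le M$, where $M\lesssim1$. Put $r_0=e^{-M-1}R/3$. The set $\Lambda=\{r\in(r_0,R/3):m(x,r)<1\}$ has $\int_\Lambda\frac{dr}r\ge1$. On $\Lambda$ both $\sigma_i$ are at least $\frac1{100}$, so
\[
|\Omega_i\cap B(x,R/3)|\gtrsim\int_\Lambda r^{n+1}\,\frac{dr}r\ge r_0^{n+1}\gtrsim R^{n+1},\qquad i=1,2.
\]
By \eqref{e:nbhd}, for a small constant $c\in(0,\frac13)$ there are points $y_i\in\Omega_i\cap B(x,R/3)$ with $\delta(y_i)>cR$. Then $B(y_i,cR)\subset\Omega_i\cap B(x_0,R)$. In particular, $E=\partial\Omega_1=\partial\Omega_2$.

\emph{Complementarity.} It remains to show that the open set $\Omega_0=\R^{n+1}\setminus(\overline{\Omega_1}\cup\overline{\Omega_2})$ is empty. Suppose not. Choose balls $B(p,2\rho)\subset\Omega_0$ and $B(q,2\rho)\subset\Omega_1$, and a ball $B$ centered on $E$ containing both. Consider the segments from $p+z$ to $q+z$, where $z\perp q-p$ and $|z|<\rho$. Each of them first leaves $\Omega_0$ at a point of $\partial\Omega_0\subset E$, after travelling a distance at least $\rho$. Hence, for $0<r<\min(\rho,\diam E)$, Fubini's theorem shows that
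\[
A_r=\{y\in\Omega_0\cap B:\delta(y)<r\}\quad\text{satisfies}\quad|A_r|\gtrsim\rho^nr.
\]
For $y\in A_r$ we have $\mu(B(y,2r))\gtrsim r^n$ and $B(y,2r)\subset2B$. Also, $\Omega_0$ occupies at most a fraction $m(x,t)$ of $S(x,t)$. Therefore
\begin{align*}
\rho^n&\lesssim\frac1{r^{n+1}}\int_{A_r}\mu(B(y,2r))\,dy\le\int_{2B}\frac{|\Omega_0\cap B(x,2r)|}{r^{n+1}}\,d\mu(x)\\
&\lesssim\int_{2B}\frac1r\int_0^{2r}m(x,t)\,dt\,d\mu(x)
\lesssim\bigg(\mu(2B)\int_{2B}\int_0^{2r}m(x,t)^2\,\frac{dt}t\,d\mu(x)\bigg)^{1/2}.
\end{align*}
By \eqref{e:m} and dominated convergence, the last expression tends to $0$ as $r\to0$. This is a contradiction.
\end{proof}

\section{Estimates along the heat flow}\label{s:heat}

We now start on the implications from (1) to (2) and (3). For an open set $\Omega$, any $x\in\R^{n+1}$ and $r>0$, define
\[
b(x,r)=\min_H\frac{|(\Omega\sd H)\cap B(x,r)|}{r^{n+1}},
\]
where $H$ ranges over all open affine half-spaces. The minimum exists by compactness, as we may assume that $\partial H$ meets $\overline{B(x,r)}$. The following estimate does not need corkscrews.

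\begin{proposition}\label{p:heat}
Let $\Omega\subset\R^{n+1}$ be open with $n$-ADR boundary $E$. For every ball $B$ of radius $R$,
\[
\int_0^R\int_Bb(x,r)^2\,dx\,\frac{dr}{r^2}\lesssim R^n.
\]
\end{proposition}

\begin{proof}
We may assume $|\R^{n+1}\setminus\Omega|>0$, since otherwise $b\equiv0$. Let $\gamma$ be the standard Gaussian measure on $\R^{n+1}$, let $\Phi$ be the standard normal distribution function, and let $I=\Phi'\circ\Phi^{-1}$ on $(0,1)$. Then $I'=-\Phi^{-1}$ and $I''=-1/I$. Set
\[
U(x,r)=\int\one_\Omega(x+rz)\,d\gamma(z)\in(0,1),\qquad J=I(U).
\]
These functions are smooth for $r>0$. Differentiating the Gaussian kernel gives
\[
\partial_rU=r\Delta U,\qquad r\nabla U=\int z\,\one_\Omega(x+rz)\,d\gamma(z),
\]
where $\nabla$ and $\Delta$ act on $x$. We claim that
\begin{equation}\label{e:gap}
b^2\lesssim J-r|\nabla U|\qquad\text{and}\qquad J\lesssim\min\big(1,r^2/\delta(x)^2\big).
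\end{equation}
The first inequality is a local version of \cite[Proposition 4]{BBJ17}; we prove both.

Fix $(x,r)$ and let $A=(\Omega-x)/r$, so that $\gamma(A)=U$. Take a unit vector $e$ with $e\cdot\nabla U=|\nabla U|$, and the half-space $H=\{z:e\cdot z>\tau\}$ with $\gamma(H)=U$. Then $\int_He\cdot z\,d\gamma=\Phi'(\tau)=J$. Since $\gamma(H)=\gamma(A)$,
\[
J-r|\nabla U|=\int(\one_H-\one_A)(e\cdot z-\tau)\,d\gamma=\int_{A\sd H}\dist(z,\partial H)\,d\gamma.
\]
Let $Z=(A\sd H)\cap B(0,1)$. The points of $B(0,1)$ within distance $t$ of $\partial H$ have measure $\lesssim t$, so at least half of $Z$ lies at distance $\gtrsim|Z|$ from $\partial H$. Thus the last integral is $\gtrsim|Z|^2\ge b^2$, which is the first inequality.

For the second, apply Cauchy-Schwarz to $J=\int_He\cdot z\,d\gamma=-\int_{H^c}e\cdot z\,d\gamma$ to get $J^2\le\min(U,1-U)$. The ball $B(x,\delta(x))$ lies in $\Omega$ or in its complement. So, by Chebyshev's inequality,
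\[
J^2\le\gamma(\{|z|\ge\delta(x)/r\})\lesssim\min\big(1,r^4/\delta(x)^4\big).
\]
This proves \eqref{e:gap}.

By the chain rule,
\[
\Delta J=I'(U)\Delta U-\frac{|\nabla U|^2}J,\qquad\partial_r\Big(\frac Jr\Big)=I'(U)\Delta U-\frac J{r^2}.
\]
Subtracting and using \eqref{e:gap}, we find
\begin{equation}\label{e:key}
\Delta J-\partial_r\Big(\frac Jr\Big)=\frac{J+r|\nabla U|}{J}\cdot\frac{J-r|\nabla U|}{r^2}\gtrsim\frac{b^2}{r^2}.
\end{equation}
Take a smooth $\chi$ with $\one_B\le\chi\le\one_{2B}$ and $|\Delta\chi|\lesssim R^{-2}$. Multiply \eqref{e:key} by $\chi$ and integrate over $\R^{n+1}\times(\rho,R)$. The boundary term at $r=R$ is negative, so
\[
\int_\rho^R\int_Bb^2\,dx\,\frac{dr}{r^2}\lesssim\int_\rho^R\int J\,|\Delta\chi|\,dx\,dr+\frac1\rho\int_{2B}J(x,\rho)\,dx.
\]
The first term is $\lesssim R^n$ because $J\le1$. The second is $\lesssim R^n$ by \eqref{e:gap} and \eqref{e:delta}. Let $\rho\to0$.
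\end{proof}

\section{A bound for $a$ and $\ve_n$ in terms of a test function}\label{s:sphere}

In this section we work on a single sphere, and integrals are taken over $\bS^n$ with respect to $\HH^n$ unless otherwise indicated. No regularity of $\Omega_1,\Omega_2$ is needed.

\begin{lemma}\label{l:sphere}
Let $v:\bS^n\to\R$ be Lipschitz, with $\{v>0\}\subset V_1(x,r)$ and $\{v<0\}\subset V_2(x,r)$. Let $\ell(\omega)=e\cdot\omega$, where $|e|=1$. Then
\[
a(x,r)+\ve_n(x,r)^2\lesssim\|v-\ell\|_{W^{1,2}(\bS^n)}^2.
\]
\end{lemma}

\begin{proof}
We omit $(x,r)$ from the notation. Put $w=v-\ell$ and $\eta=\|w\|_{W^{1,2}(\bS^n)}$. As $a$ and $\ve_n$ are bounded, we may assume that $\eta$ is smaller than a dimensional constant.

\emph{The bound for $a$.} Let $v_1=\max(v,0)$ and $v_2=\max(-v,0)$. Then $v_i\in W_0^{1,2}(V_i)$, since $v_i$ is the limit as $t\downarrow0$ of the functions $\max(v_i-t,0)$, which have compact support in $V_i$. Consider the bilinear form
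\[
Q(f,g)=\int(\nabla f\cdot\nabla g-nfg),
\]
and set $q_i=Q(v_i,v_i)$. We have $Q(v_1,v_2)=0$. We also have $Q(\ell,\cdot)=0$, because $-\Delta_{\bS^n}\ell=n\ell$. Hence
\[
q_1+q_2=Q(v,v)=Q(w,w)\le\eta^2,\qquad|q_i|=|Q(v,v_i)|=|Q(w,v_i)|\lesssim\eta.
\]
The functions $v_1,v_2$ are within $\eta$ in $L^2$ of the positive and negative parts of $\ell$. So $\int v_i^2=N+O(\eta)$, with the same $N=\frac12\int\ell^2$ for $i=1,2$. In particular $v_i\not\equiv0$, and testing the Rayleigh quotient with $v_i$ gives
\[
\lambda_{V_i}-n\le\frac{q_i}{\int v_i^2}=\frac{q_i}N+O(\eta^2).
\]
On the other hand, $\lambda_{V_i}-n=(n+1)(\alpha_i-1)+(\alpha_i-1)^2$. Summing over $i$,
\[
(n+1)(\alpha_1+\alpha_2-2)\le\frac{q_1+q_2}N+O(\eta^2)\lesssim\eta^2.
\]

\emph{The bound for $\ve_n$.} On $(\bS_e\setminus V_1)\cup(\bS_{-e}\setminus V_2)$ we have $v\ell\le0$, and so $|\ell|\le|w|$. Thus $\ve_n\le\HH^n(X)$, where $X=\{|\ell|\le|w|\}$. The part of $X$ where $|\ell|\ge\frac12$ has measure at most $2\int|w|$. We slice the rest along meridians, as in \cite[Section 4]{CTV25}. The map
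\[
(\xi,t)\mapsto\sqrt{1-t^2}\,\xi+te,\qquad\xi\in\bS^n\cap e^\perp,\quad|t|<\tfrac12,
\]
gives bi-Lipschitz coordinates on $\{|\ell|<\frac12\}$, in which $\ell=t$. For fixed $\xi$, the set of $t$ with $|t|\le|w(\xi,t)|$ has length at most
\[
2\sup_{|t|<1/2}|w(\xi,t)|\le2\int_{-1/2}^{1/2}\big(|w|+|\partial_tw|\big)\,dt.
\]
Integrating in $\xi$, we conclude that $\HH^n(X)\lesssim\int(|w|+|\nabla w|)\lesssim\eta$.
\end{proof}

\section{From corkscrews to Carleson estimates}\label{s:main}

We now complete the proof of Theorem \ref{t:main2}. Assume (1), write $\Omega=\Omega_1$, and let $b$ be the coefficient of Section \ref{s:heat}.

\subsection{The test function}
For functions of $(y,s)\in\R^{n+1}\times(0,\infty)$ we write $D=(\nabla_y,\partial_s)$. The function $h(\cdot,s)$ below plays the role of a signed distance to $E$ at scale $s$.

\begin{lemma}\label{l:h}
There is a smooth function $h$ on $\R^{n+1}\times(0,\infty)$, with $|h(y,s)|\lesssim s$ and $|Dh|\lesssim1$, which has the following properties.
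\begin{itemize}
\item[(a)] If $0<\delta(y)<\diam E$, then $h(y,\delta(y))$ is positive for $y\in\Omega_1$ and negative for $y\in\Omega_2$.
\item[(b)] If $\delta(y)\le s<\diam E$ and $H$ is any half-space, with inner unit normal $e$, then
\[
|Dh(y,s)-(e,0)|+s\,|D^2h(y,s)|\lesssim\frac{|(\Omega\sd H)\cap B(y,2s)|}{s^{n+1}}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Fix a smooth radial function $\psi$, positive on $B(0,2)$ and zero elsewhere, with $\int\psi=1$ and $\int_{B(0,1)}\psi>\frac12$. The function $\Psi(t)=\int_{\{z_1<t\}}\psi$ is an increasing diffeomorphism from $(-2,2)$ onto $(0,1)$, and $\Psi(0)=\frac12$. For a measurable set $A$ put
\[
F_A(y,s)=\frac1{s^{n+1}}\int_A\psi\Big(\frac{z-y}s\Big)\,dz.
\]
For the half-space $H=\{z:e\cdot z>\tau\}$ this gives
\begin{equation}\label{e:FHalf}
F_H(y,s)=\Psi\Big(\frac{e\cdot y-\tau}s\Big).
\end{equation}
If $\delta(y)\le s<\diam E$, then $B(y,3s/2)$ contains a ball of radius $s/2$ centered on $E$, and hence a ball of radius $cs/2$ in each $\Omega_i$. So there is a constant $\kappa>0$ such that
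\begin{equation}\label{e:kappa}
2\kappa\le F_\Omega(y,s)\le1-2\kappa\qquad\text{whenever }\delta(y)\le s<\diam E.
\end{equation}
This is our only use of the corkscrew condition. Fix $T\in C^\infty(\R)$ with $T=\Psi^{-1}$ on $[\kappa,1-\kappa]$, and define
\[
h_A(y,s)=s\,T(F_A(y,s)),\qquad h=h_\Omega.
\]
Since $\int_{B(0,1)}\psi>\frac12$, the number $F_\Omega(y,\delta(y))$ is greater than $\frac12$ for $y\in\Omega_1$ and less than $\frac12$ for $y\in\Omega_2$. With \eqref{e:kappa}, this proves (a).

Let $\theta$ denote the right hand side in (b). Differentiating the kernel, we have at $(y,s)$, for $k=0,1,2$,
\[
s^k|D^kF_A|\lesssim1,\qquad s^k|D^k(F_\Omega-F_H)|\lesssim\theta.
\]
By the chain rule, $s^{k-1}D^kh_A$ is a fixed smooth function of the bounded quantities $F_A$, $sDF_A$ and $s^2D^2F_A$. Therefore
\begin{equation}\label{e:compare}
s^{k-1}|D^kh_A|\lesssim1,\qquad s^{k-1}|D^k(h-h_H)|\lesssim\theta,\qquad k=0,1,2.
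\end{equation}
The first bound holds at every $(y,s)$ and gives $|h|\lesssim s$ and $|Dh|\lesssim1$. It also gives (b) when $|F_\Omega-F_H|\ge\kappa$ at $(y,s)$, since then $\theta\gtrsim1$. In the remaining case, \eqref{e:kappa} shows that $\kappa<F_H<1-\kappa$ near $(y,s)$. There $h_H=e\cdot y-\tau$ by \eqref{e:FHalf}, so $Dh_H=(e,0)$ and $D^2h_H=0$. Now (b) follows from the second bound in \eqref{e:compare}.
\end{proof}

Setting $h(y,0)=0$ extends $h$ to a Lipschitz function on $\R^{n+1}\times[0,\infty)$. Our test function is the Lipschitz function
\[
u(y)=h(y,\delta(y)).
\]
To state what it yields, we abbreviate
\[
g(y,s)=b(y,3s),\qquad G(y,r)=\int_{\delta(y)}^rg(y,s)\,\frac{ds}s\quad\text{for }r\ge\delta(y).
\]

\begin{lemma}\label{l:pointwise}
For every $x\in E$ and almost every $r\in(0,\diam E)$,
\begin{equation}\label{e:pointwise}
a(x,r)+\ve_n(x,r)^2\lesssim g(x,r)^2+\frac1r\int_0^rg(x,s)^2\,ds+\frac1{r^n}\int_{S(x,r)}G(y,r)^2\,d\HH^n(y).
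\end{equation}
\end{lemma}

\begin{proof}
Lemma \ref{l:h}(b), with a half-space optimal for $b(y,3s)$, gives
\begin{equation}\label{e:vertical}
|\partial_sh(y,s)|+s\,|D^2h(y,s)|\lesssim g(y,s)\qquad\text{if }\delta(y)\le s<\diam E.
\end{equation}
Let $e$ be the inner unit normal of a half-space optimal for $b(x,3r)$. If $|y-x|\le r$, then $\delta(y)\le r$ and $B(y,2r)\subset B(x,3r)$. So the same lemma gives
\begin{equation}\label{e:horizontal}
|Dh(y,r)-(e,0)|\lesssim g(x,r)\qquad\text{if }|y-x|\le r.
\end{equation}

Let $y\in S(x,r)$. We go from $(y,\delta(y))$ to $(y,r)$, then to $(x,r)$, then to $(x,0)$. Using \eqref{e:vertical} on the first and last segments and \eqref{e:horizontal} on the middle one, we get
\begin{align*}
|u(y)-e\cdot(y-x)|&\le|h(y,\delta(y))-h(y,r)|\\
&\quad+|h(y,r)-h(x,r)-e\cdot(y-x)|+|h(x,r)|\\
&\lesssim r\,G(y,r)+r\,g(x,r)+\int_0^rg(x,s)\,ds.
\end{align*}
Suppose also that $y\notin E$ and that $\delta$ is differentiable at $y$. For almost every $r$ this holds $\HH^n$-almost everywhere on $S(x,r)$, by Rademacher's theorem and $|E|=0$. Then $\nabla u=\nabla_yh+\partial_sh\,\nabla\delta$ with $|\nabla\delta|\le1$, and so
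\begin{align*}
|\nabla u(y)-e|&\lesssim|Dh(y,\delta(y))-(e,0)|\\
&\le|Dh(y,r)-(e,0)|+\int_{\delta(y)}^r|D^2h(y,s)|\,ds\lesssim g(x,r)+G(y,r).
\end{align*}
The space $\R^{n+1}$ is the union of $\Omega_1$, $\Omega_2$ and $E$, and $u=0$ on $E$. Hence, by Lemma \ref{l:h}(a), the function $v(\omega)=u(x+r\omega)/r$ satisfies the hypotheses of Lemma \ref{l:sphere}. That lemma, the last two estimates and Cauchy-Schwarz give \eqref{e:pointwise}.
\end{proof}

\subsection{The main estimate}
It remains to integrate \eqref{e:pointwise}.

\begin{proposition}\label{p:main}
If \textup{(1)} holds, then for every ball $B$ centered on $E$ with radius $R<\diam E$,
\[
\int_B\int_0^R\big(a(x,r)+\ve_n(x,r)^2\big)\,\frac{dr}r\,d\mu(x)\lesssim R^n.
\]
\end{proposition}

\begin{proof}
Consider the measures
\[
d\nu_s(y)=d\mu(y)+\frac{dy}{(s\,\delta(y))^{1/2}},\qquad0<s<R.
\]
By \eqref{e:growth} and \eqref{e:delta}, $\nu_s(B(z,s))\lesssim s^n$ for all $z$. For $z\in B(y,s)$ we have $B(y,3s)\subset B(z,4s)$, and so $g(y,s)\lesssim b(z,4s)$. Averaging over such $z$ and using Fubini's theorem,
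\[
\int_{2B}g(y,s)^2\,d\nu_s(y)\lesssim\int_{3B}b(z,4s)^2\,\frac{\nu_s(B(z,s))}{s^{n+1}}\,dz\lesssim\frac1s\int_{3B}b(z,4s)^2\,dz.
\]
Proposition \ref{p:heat}, applied to $4B$, now gives
\begin{equation}\label{e:nu}
\int_0^R\int_{2B}g(y,s)^2\,d\nu_s(y)\,\frac{ds}s\lesssim R^n.
\end{equation}

We integrate the three terms on the right of \eqref{e:pointwise} against $\frac{dr}r\,d\mu(x)$. The first contributes $\lesssim R^n$ by \eqref{e:nu}. So does the second, because
\[
\int_0^R\int_0^rg(x,s)^2\,ds\,\frac{dr}{r^2}\le\int_0^Rg(x,s)^2\,\frac{ds}s.
\]
For the third, since $\int_\delta^\infty(\delta/s)^{1/2}\,\frac{ds}s=2$, Cauchy-Schwarz gives
\[
G(y,r)^2\le2\int_0^rg(y,s)^2\Big(\frac s{\delta(y)}\Big)^{1/2}\frac{ds}s,\qquad y\notin E.
\]
By polar coordinates, Fubini's theorem and \eqref{e:growth}, the third term therefore contributes
\begin{align*}
&\int_B\int_{B(x,R)}\frac{G(y,|x-y|)^2}{|x-y|^{n+1}}\,dy\,d\mu(x)\\
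&\qquad\lesssim\int_0^R\int_{2B}g(y,s)^2\Big(\frac s{\delta(y)}\Big)^{1/2}\bigg(\int_{|x-y|>s}\frac{d\mu(x)}{|x-y|^{n+1}}\bigg)\,dy\,\frac{ds}s\\
&\qquad\lesssim\int_0^R\int_{2B}g(y,s)^2\,\frac{dy}{(s\,\delta(y))^{1/2}}\,\frac{ds}s.
\end{align*}
This is again $\lesssim R^n$ by \eqref{e:nu}.
\end{proof}

Larger balls were dealt with in Section \ref{s:prelim}, so (1) implies (2) and (3). Together with Proposition \ref{p:converse}, this proves Theorem \ref{t:main2}.

\end{document}
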